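\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\BQ}{{\mathbb Q}}\newcommand{\BZ}{{\mathbb Z}}\newcommand{\BC}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}\newcommand{\BF}{{\mathbb F}}\newcommand{\BT}{{\mathbb T}}
\newcommand{\CL}{{\mathcal L}}\newcommand{\CO}{{\mathcal O}}\newcommand{\CF}{{\mathcal F}}
\newcommand{\CR}{{\mathcal R}}\newcommand{\CN}{{\mathcal N}}\newcommand{\CH}{{\mathcal H}}
\newcommand{\CT}{{\mathcal T}}\newcommand{\CA}{{\mathcal A}}\newcommand{\CX}{{\mathcal X}}
\newcommand{\fp}{{\mathfrak p}}\newcommand{\fn}{{\mathfrak n}}\newcommand{\fl}{{\mathfrak l}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\Res}{\mathrm{Res}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Fil}{\mathrm{Fil}}\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\rig}{\mathrm{rig}}
\newcommand{\alg}{\mathrm{alg}}\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\SL}{\mathrm{SL}}
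\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{$L$-invariants of almost all Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Chida, Mok and Park, including the existence of the two $L$-invariants that it compares, for all but a proportion $O(1/p)$ of the Hilbert newforms of any given even weight over any totally real field. At a fixed prime of local degree two we prove it for all but finitely many forms whose two weights differ by a bounded amount.
\end{abstract}

\section*{Introduction}

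The exceptional zero conjecture of Mazur, Tate and Teitelbaum, proved in weight $2$ by Greenberg and Stevens \cite{GS}, expresses the derivative of a $p$-adic $L$-function in terms of a constant called the $L$-invariant. In higher weight Teitelbaum \cite{Te} defined this constant by integrating on the $p$-adic upper half plane, while Fontaine and Mazur read it off from a Hodge filtration. For elliptic modular forms the two definitions agree \cite{IS,BDI}.

Now let $F$ be a totally real field, $\fp$ a prime above $p$, and $\Sigma_\fp$ the set of $p$-adic embeddings of $K=F_\fp$. Let $f$ be a Hilbert newform of even weight $k=(k_\tau)$, trivial character and level $\fp\fn^+\fn^-$. Here the three factors are pairwise coprime and $\fn^-$ is the discriminant of a totally definite quaternion algebra. Chida, Mok and Park \cite{CMP} extended Teitelbaum's construction to such forms, with one invariant for each $\sigma\in\Sigma_\fp$, and conjectured that it gives the Fontaine--Mazur invariant.

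When $K\neq\BQ_p$ the existence of both invariants is part of the problem. The Fontaine--Mazur invariant at $\sigma$ is infinite if the Hodge line is the kernel of the monodromy operator; one then says that the local Galois representation $\rho_{f,\fp}$ is $\sigma$-critical. Teitelbaum's invariant requires a rigid analytic form with prescribed residues. Xie \cite{X2} conjectured that the critical case never occurs. We combine these statements as follows (the forms considered in \cite{CMP} are those that are untwisted Steinberg at $\fp$).

\begin{conj}\label{conj}
For every $\sigma\in\Sigma_\fp$:
\begin{enumerate}
\item[(1)] $\rho_{f,\fp}$ is not $\sigma$-critical, so that $\CL_{FM,\sigma}(f)$ is defined;
\item[(2)] the harmonic cocycle of $f$ is the residue of a unique $\sigma$-rigid analytic eigenform, so that $\CL_{T,\sigma}(f)$ is defined;
\item[(3)] $\CL_{FM,\sigma}(f)=\CL_{T,\sigma}(f)$.
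\end{enumerate}
\end{conj}

Weak admissibility and the theorem of Amice--V\'elu and Vishik give (1) and (2) when
\begin{equation}\label{eq:small}
k_\sigma>\sum_{\tau\in\Sigma_\fp,\ \tau\neq\sigma}(k_\tau-2).
\end{equation}
This holds for all $\sigma$ in only three cases: $K=\BQ_p$; $K$ is quadratic and the two weights are equal; all weights at $\fp$ are $2$.

In parallel weight $2$, part (3) was proved by Spie\ss\ \cite{Sp} and by Gehrmann and Rosso \cite{GR}. Gehrmann and Pati \cite{GP} proved it in any weight, assuming that $f$ and $\rho_{f,\fp}$ are non-critical. Ding \cite{Di} compared Fontaine--Mazur and Breuil invariants at the non-critical embeddings and characterized the critical ones by companion constituents. None of these papers says how often non-criticality holds.

Xie \cite{X1,X2} states Conjecture \ref{conj} as a theorem when $\fp$ is the only prime above $p$. The argument in \cite{X1} applies the Amice--V\'elu--Vishik theorem and de Shalit's Hodge-like decomposition with auxiliary coefficients on which the arithmetic group acts unboundedly. We have not been able to justify these steps when \eqref{eq:small} fails, and we do not use them. Gehrmann and Pati likewise observe that \cite{CMP} appears to assume non-criticality implicitly.

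Our results allow any number of primes above $p$, and assume nothing about slopes or residual representations. Let $\CF=\CF(k,\fp,\fn^+,\fn^-)$ be the set of newforms as above, and put
$$R(k)=\max_{\sigma,\tau\in\Sigma_\fp}\frac{k_\tau-1}{k_\sigma-1}.$$

\begin{thm}[= Theorem \ref{thm:main-text}]\label{thm:main}
There is a constant $C$, depending only on $[F:\BQ]$ and on the number of prime factors of $\fn^+$, with the following property. For every even weight $k$ and every $\fp$ unramified over $p$, Conjecture \ref{conj} holds for all $f\in\CF$ with at most
$$\frac{C\,R(k)}{p}\cdot\#\CF$$
exceptions.
\end{thm}

In particular, for any fixed $F$, $k$ and $\fn^\pm$, the conjectures of Chida--Mok--Park and of Xie hold for $100\%$ of the forms as the norm of $\fp$ tends to infinity. The bound is uniform over squarefree levels, since all prime factors but one can be put into $\fn^-$. Our second theorem concerns a fixed prime, which may be ramified.

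\begin{thm}[= Theorem \ref{thm:quad-text}]\label{thm:quad}
Suppose that $\Sigma_\fp=\{\sigma,\tau\}$ has two elements. Fix $\fn^\pm$, the weights outside $\Sigma_\fp$, and a bound for $|k_\sigma-k_\tau|$. As $k_\sigma$ and $k_\tau$ vary, Conjecture \ref{conj} holds for all but finitely many $f$.
\end{thm}

Here is an outline of the proofs. An exception to the conjecture produces a nonzero rigid analytic form all of whose residues vanish. We view such a form as a function $\omega(z,y)$, analytic in a variable $z$ attached to $\sigma$ and polynomial in variables $y_\tau$ attached to the other embeddings. Without the $y_\tau$, a maximum principle on the Bruhat--Tits tree forces $\omega=0$. With them it fails, because the local expansions at the $q+1$ edges leaving a vertex have different centres in $y$. The new observation is that, in Teichm\"uller coordinates, these centres all lie on the curve $y_m=z^{p^m}$. This curve has degree $O(q/p)$ and is horizontal modulo $p$. Expanding along it restores the maximum principle at the cost of $O(q/p)$ linear conditions per vertex, whereas the number of newforms per vertex has order $q$. For Theorem \ref{thm:quad} we show that the exceptional weights are zeros of a Fredholm determinant in one variable, and we use unitarity at the real places to see that this determinant is not identically zero.

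We do not prove Conjecture \ref{conj} for every form. For a fixed prime and weight and growing level, our method bounds the proportion of exceptions but does not show that it tends to zero.

Sections \ref{sec:FM} and \ref{sec:T} recall the two invariants. Section \ref{sec:res} contains the maximum principle and Section \ref{sec:U} the Fredholm argument; these two sections are the new part of the paper. In Section \ref{sec:comp} we compare the invariants by the method of \cite{GS,BDI,GP} and deduce the theorems.

\section*{Notations}

Let $\CO$ be the ring of integers of $K$, $\pi$ a uniformizer, $q$ the size of the residue field, and $\ord(\pi)=1$. Put $G=\PGL_2(K)$. The coefficient field $E$ is a finite extension of $\BQ_p$, enlarged when necessary, with absolute value $|\cdot|$. We write $|x|_K=q^{-\ord(x)}\in E^\times$. Let $\Sigma\supset\Sigma_\fp$ be the set of embeddings of $F$ in $E$. The weights $k_\tau\geq2$ are even, and $w_\tau=k_\tau-2$. Let $\log$ be the branch with $\log p=0$, and put $\log_\sigma=\log\circ\,\sigma$.

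Class field theory is normalized so that the cyclotomic character is $\chi_\cyc(x)=\mathrm N_{K/\BQ_p}(x)|x|_K$; its Hodge--Tate weight is $1$. Groups act on function spaces on the right, and $M^\vee$ is the continuous dual of $M$.

\section{Fontaine--Mazur invariants}\label{sec:FM}

\subsection{Definition}

For a Hilbert newform $f$ of weight $k$ and trivial character, let $\rho_f$ be its Galois representation, normalized to have determinant $\chi_\cyc$. It is absolutely irreducible. Its restriction $\rho_{f,\fp}$ is potentially semistable with Hodge--Tate weights $k_\tau/2$ and $1-k_\tau/2$, and is compatible with the local Langlands correspondence \cite{Sa,Sk}.

Let $f\in\CF$. Its component at $\fp$ is $\mathrm{St}\otimes(\varepsilon\circ\det)$, where $\varepsilon=\varepsilon_f$ is unramified and $\varepsilon^2=1$. We also write $\varepsilon$ for $\varepsilon\circ\det$. Thus $\rho_{f,\fp}$ is semistable with $N\neq0$. The $\sigma$-component of its filtered $(\varphi,N)$-module is the sum of $\ker N$ and a second Frobenius eigenline, and it contains a Hodge line. We call $\rho_{f,\fp}$ \emph{$\sigma$-critical} if the Hodge line is $\ker N$. Otherwise it is spanned by $v-\CL_{FM,\sigma}(f)Nv$, with $v$ in the second eigenline. We use the usual normalization: the Kummer extension attached to $Q\in K^\times\widehat\otimes E$, with $\ord(Q)\ne0$, has invariant $\log_\sigma(Q)/\ord(Q)$.

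\subsection{First order deformations}

For a character $\delta$ of $K^\times$ let $\CR(\delta)$ be the associated $(\varphi,\Gamma)$-module of rank one over the Robba ring. When $\delta$ is $E$-valued, its nonzero submodules are the $\prod t_\tau^{n_\tau}\CR(\delta)=\CR(\delta\prod\tau^{n_\tau})$ with $n_\tau\geq0$ \cite[\S6.2]{KPX}. Put $\tilde E=E[s]/(s^2)$.

The next proposition is a form of known results: see \cite{Be,Di} for part (a) and \cite{GS,Co,Zh} for part (b).

\begin{prop}\label{prop:galois}
Let $f\in\CF$, $\sigma\in\Sigma_\fp$ and $\CL\in E$. Put
$$\psi=\log_\sigma-\CL\cdot\ord,\qquad \tilde\delta=\varepsilon_f\,(1+s\psi)\prod_{\tau\in\Sigma_\fp}\tau^{w_\tau/2}.$$
Let $\tilde\rho$ be a deformation of $\rho_{f,\fp}$ to $\tilde E$ with determinant $\chi_\cyc$ and with Sen weights $k_\sigma/2+s$ and $1-k_\sigma/2-s$ at $\sigma$. Suppose that there is a map $\CR(\tilde\delta\chi_\cyc)\to D_\rig(\tilde\rho)$ that is nonzero modulo $s$. Then:
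\begin{enumerate}
\item[(a)] $\rho_{f,\fp}$ is not $\sigma$-critical;
\item[(b)] if it is not $\tau$-critical for any $\tau$, then $\CL_{FM,\sigma}(f)=\CL$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tilde D$ be the twist of $D_\rig(\tilde\rho)$ by $(\tilde\delta\chi_\cyc)^{-1}$, and $D=\tilde D/s$. The given map is an element $\tilde v\in\tilde D$ fixed by $\varphi$ and $\Gamma$. Its reduction $v$ is nonzero and $\varphi$-invariant, so it generates $D_{\rm cris}(D)=\ker N$ at every embedding. Let $K_n=K(\mu_{p^n})$ with $n$ large, and let
$$M_\tau=\Fil^0\big(D_{\rm dR}(D)_\tau\otimes_K K_n((t))\big)$$
be the $\tau$-component of $D^+_{\rm dif}(D)$. The weights of $D$ at $\tau$ are $0$ and $1-k_\tau$. Hence $v\notin tM_\tau$ if $\tau$ is non-critical, and $v\in t^{k_\tau-1}M_\tau\smallsetminus t^{k_\tau}M_\tau$ if $\tau$ is critical.

(a) Define $\tilde M_\sigma$ similarly from $D^+_{\rm dif}(\tilde D)$, and let $\nabla$ be the infinitesimal action of $\Gamma$. On $t^i\tilde M_\sigma/t^{i+1}\tilde M_\sigma$ its eigenvalues are $i$ and $i+1-k_\sigma-2s$. So the generalized kernel of $\nabla$ on $\tilde M_\sigma/t^{k_\sigma}$ has a basis $v_1,v_2$ over $K_n\otimes_{K,\sigma}\tilde E$, with $v_1$ divisible by $t^{k_\sigma-1}$, such that
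$$\nabla v_1=-2sv_1,\qquad\nabla v_2=cv_1.$$
Since $D$ is de Rham, $s$ divides $c$. Write $\tilde v=a_1v_1+a_2v_2$ in this quotient. If $\sigma$ is critical, then $s$ divides $a_2$ but not $a_1$. This gives $\nabla\tilde v=-2sa_1v_1\neq0$, a contradiction.

(b) Now $v$ generates a saturated submodule, so $D_\rig(\tilde\rho)$ is an extension of $\CR(\tilde\delta^{-1})$ by $\CR(\tilde\delta\chi_\cyc)$. Twist by $\tilde\delta$ and push out along
$$\CR(\tilde\delta^2\chi_\cyc)=\prod t_\tau^{w_\tau}\,\CR\big((1+2s\psi)\chi_\cyc\big)\subset\CR\big((1+2s\psi)\chi_\cyc\big).$$
We obtain a class in $H^1(K,(1+2s\psi)\chi_\cyc)$. Let $Q\in H^1(K,E(1))=K^\times\widehat\otimes E$ be its reduction. Since $Q$ lifts, $\psi\cup Q=0$, that is, $\psi(Q)=0$. Modulo $s$, the twist and the push-out change the $(\varphi,N)$-module only by $\varepsilon_f$, and they move the jumps of the filtration but not the Hodge lines. Therefore $\ord(Q)\neq0$ and $\CL_{FM,\sigma}(f)=\log_\sigma(Q)/\ord(Q)=\CL$.
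\end{proof}

\section{Quaternionic forms and Teitelbaum type $L$-invariants}\label{sec:T}

\subsection{Automorphic forms}

Let $B$ be the totally definite quaternion algebra of discriminant $\fn^-$, and $\Lambda$ an Eichler order of level $\fn^+$. Identify $\Lambda_\fp$ with $\mathrm M_2(\CO)$, and put
$$h=\#\,B^\times\backslash\widehat B^\times/\widehat F^\times\widehat\Lambda^\times.$$
For $\tau\in\Sigma$ let $V_\tau$ be the self-dual representation $\Sym^{w_\tau}\otimes\det^{-w_\tau/2}$ of $(B\otimes_{F,\tau}E)^\times$. Let $V$, $V_\fp$, $V^\fp$ and $W_\sigma$ be the tensor products of the $V_\tau$ over $\Sigma$, $\Sigma_\fp$, $\Sigma\smallsetminus\Sigma_\fp$ and $\Sigma_\fp\smallsetminus\{\sigma\}$ respectively.

For a $G$-module $M$, let $S(M)$ be the space of $B^\times$-equivariant functions from $\widehat B^{\fp,\times}/\widehat F^{\fp,\times}\widehat\Lambda^{\fp,\times}$ to $M\otimes V^\fp$. The algebra $\BT$ generated by the Hecke operators $T_\fl$, $\fl\nmid p\fn^+\fn^-$, acts on it. Choosing orbit representatives gives
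$$S(M)=\bigoplus_i(M\otimes V^\fp)^{\Gamma_i}$$
for finitely many groups $\Gamma_i\subset B^\times/F^\times$ that are discrete and cocompact in $G$. Together they have $h$ orbits on the vertices of the Bruhat--Tits tree $\CT$. Each $\Gamma_i$ is bounded at the other primes above $p$, so it preserves a lattice in $V^\fp$. We take these lattices to be the adelic translates of a single $\widehat\Lambda^{\fp,\times}$-stable lattice, so that the $T_\fl$ are integral.

Edges are oriented. We write $o(e)$ for the source of $e$, $\bar e$ for its opposite, and $D_e\subset\BP^1(K)$ for the disc of ends through $e$. Let $e_0$ be the edge with source $v_0=[\CO^2]$ and $D_{e_0}=\pi\CO$. Its stabilizer $\Iw$ is the image of the group of $\mat abcd\in\GL_2(\CO)$ with $\pi\mid b$.

The dual of $\mathrm{St}\otimes V_\fp$ is the space $C_{\rm har}$ of $V_\fp^\vee$-valued harmonic cocycles, via $c(e)(P)=\mu(P1_{D_e})$. By the Jacquet--Langlands correspondence each $f\in\CF$ gives an eigenvector $c_f\in S(C_{\rm har}\otimes\varepsilon_f)$, unique up to a scalar.

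\subsection{Rigid analytic forms and principal series}

Fix $\sigma\in\Sigma_\fp$ and let $\CH=\BP^1_E\smallsetminus\sigma(\BP^1(K))$. Let $\Omega_\sigma$ be the space of functions $\omega(z,y)$ that are rigid analytic in $z\in\CH$ and polynomial of degree at most $w_\tau$ in $y_\tau$, for $\tau\in\Sigma_\fp\smallsetminus\{\sigma\}$. An element $g=\mat abcd$ acts by
$$(\omega|g)(z,y)=\frac{\sigma(\det g)^{k_\sigma/2}}{(\sigma(c)z+\sigma(d))^{k_\sigma}}\prod_{\tau\neq\sigma}\frac{(\tau(c)y_\tau+\tau(d))^{w_\tau}}{\tau(\det g)^{w_\tau/2}}\cdot\omega\big(\sigma(g)z,(\tau(g)y_\tau)_\tau\big).$$
These are the $W_\sigma$-valued forms of weight $k_\sigma$. The annular residues of $z^i\omega\,dz$, for $0\le i\le w_\sigma$, define a map $\Res:\Omega_\sigma\to C_{\rm har}$. Let $\Omega^0_\sigma$ be its kernel.

\begin{defn}
A \emph{$\sigma$-companion} of $f\in\CF$ is a nonzero element of $S(\Omega^0_\sigma\otimes\varepsilon_f)$ with the same $\BT$-eigenvalues as $f$.
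\end{defn}

For a continuous character $\delta$ of $K^\times$, let $I(\delta)$ be the space of locally $\BQ_p$-analytic functions $\xi$ on $K^2\smallsetminus\{0\}$ with $\xi(av)=\delta(a)^2\xi(v)$. The action is $(\xi|g)(v)=\delta(\det g)^{-1}\xi(gv)$. We write $\xi(x)$ for $\xi(x,1)$. If $\delta$ is locally $\sigma$-analytic, let $J(\delta)$ be the tensor product of $W_\sigma$ with the subspace of locally $\sigma$-analytic functions in $I(\delta)$. Multiplication of functions gives an embedding
\begin{equation}\label{eq:embed}
J(\delta)\subset I(\delta^\natural),\qquad\delta^\natural=\delta\prod_{\tau\in\Sigma_\fp,\ \tau\neq\sigma}\tau^{w_\tau/2}.
\end{equation}

We use two results of Morita (\cite{Mo}; see also \cite[\S2]{DT}). First, for $\chi$ unramified and $n\geq0$, the derivative of order $2n+1$ gives an exact sequence
\begin{equation}\label{eq:bgg}
0\to J^\alg(\chi\sigma^n)\to J(\chi\sigma^n)\to J(\chi\sigma^{-n-1})\to0,
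\end{equation}
where $J^\alg$ consists of the functions that are locally polynomial of degree at most $2n$ in $\sigma(x)$. Second, put $\delta_0=\varepsilon\sigma^{w_\sigma/2}$. The Poisson integral $\mu\mapsto\int d\mu(x)/(z-\sigma(x))$ is an isomorphism
\begin{equation}\label{eq:morita}
\big(J(\delta_0)/(V_\fp\otimes\varepsilon)\big)^\vee\xrightarrow{\ \sim\ }\Omega_\sigma\otimes\varepsilon,
\end{equation}
under which $\Res$ is restriction to $J^\alg(\delta_0)$. It follows that
\begin{equation}\label{eq:comp}
\Omega^0_\sigma\otimes\varepsilon\cong J(\varepsilon\sigma^{-k_\sigma/2})^\vee.
\end{equation}

\subsection{Teitelbaum type $L$-invariants}

Part (2) of Conjecture \ref{conj} asserts that there is a unique $\BT$-eigenvector $\omega_{f,\sigma}\in S(\Omega_\sigma\otimes\varepsilon_f)$ with residue $c_f$. Assume this, and fix $z_0\in\CH$. Schneider and Coleman integration give cocycles on each $\Gamma_i$ with values in $(V\otimes\varepsilon_f)^\vee$:
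$$\kappa^{\rm sch}(\gamma)(P)=\sum_{e:\,v_0\to\gamma v_0}c_f(e)(P),\qquad
\kappa^{{\rm col},\sigma}(\gamma)(P)=\int_{z_0}^{\gamma z_0}\langle\omega_{f,\sigma}(z),P(z)\rangle\,dz .$$
The class of $\kappa^{\rm sch}$ in $\bigoplus_iH^1(\Gamma_i,(V\otimes\varepsilon_f)^\vee)$ is nonzero. Otherwise $c_f$ would be the coboundary of an invariant function on vertices, and so would be old at $\fp$. As in \cite{Te,CMP}, $\CL_{T,\sigma}(f)$ is the scalar with $[\kappa^{{\rm col},\sigma}]=\CL_{T,\sigma}(f)[\kappa^{\rm sch}]$.

\section{Rigid analytic forms without residues}\label{sec:res}

In this section $K$ is unramified of degree $d$, and $\pi=p$. Put $\eta=|p|^{1/2}$ and regard $K$ as a subfield of $E$ through $\sigma$. Let $T=\{a\in K:a^q=a\}$. Number the other embeddings $\tau_1,\dots,\tau_{d-1}$ so that
$$\tau_m(a)=a^{p^m}\qquad(a\in T),$$
and write $y_m$, $w_m$ for $y_{\tau_m}$, $w_{\tau_m}$. The letters $j,j'$ denote multi-indices with $0\le j_m\le w_m$, ordered componentwise, and $|j|=\sum j_m$. Put
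$$n_j=-k_\sigma+\sum_{m=1}^{d-1}p^m(w_m-2j_m),\qquad r_\sigma=\sum_j\max(0,n_j+1).$$

\subsection{Norms attached to edges}

On the annulus $|p|<|z|<1$ of $e_0$, expand $\omega\in\Omega^0_\sigma$ as $\sum c_{ij}z^iy^j$. The vanishing of the residue means that $c_{ij}=0$ for $-k_\sigma<i<0$. So $\omega=\omega^++\omega^-$, where $\omega^+$ collects the terms with $i\geq0$ and $\omega^-$ those with $i\le-k_\sigma$. For any such Laurent series put
$$\Big\|\sum c_{ij}z^iy^j\Big\|=\max|c_{ij}|\,\eta^{\,i+|j|}.$$

\begin{lem}\label{lem:norm}
Let $\omega\in\Omega^0_\sigma$ and $e=ge_0$. The numbers $\|\omega\|_e=\|\,\omega|g\,\|$ and $\|\omega\|^+_e=\|(\omega|g)^+\|$ do not depend on the choice of $g$, and
$$\|\omega\|_e=\max(\|\omega\|_e^+,\|\omega\|_{\bar e}^+).$$
\end{lem}

\begin{proof}
The norm is the supremum over $|z|=|y_1|=\dots=|y_{d-1}|=\eta$. Both $\Iw$ and the element $\iota=\mat0p10$, which reverses $e_0$, preserve this set, and their automorphy factors have absolute value $1$ on it. So they act isometrically. The element $\iota$ exchanges the exponents $i$ and $-k_\sigma-i$. The group $\Iw$ preserves the series with $i\geq0$, which are those analytic on $|z|<1$. Since $\iota$ normalizes $\Iw$, the series with $i\le-k_\sigma$ are preserved as well. Both assertions follow.
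\end{proof}

\subsection{The estimate at a vertex}

\begin{prop}\label{prop:vertex}
There are $r_\sigma$ linear forms on $\Omega^0_\sigma$ such that every $\omega$ in their common kernel satisfies
$$\max_{o(e)=v_0}\|\omega\|^+_e\le\eta\max_{o(e)=v_0}\|\omega\|_e .$$
\end{prop}

\begin{proof}
Let $\CA$ be the affinoid $\{z:|z-a|=1\text{ for all }a\in T\}$, and $|\cdot|_\CA$ its supremum norm. A function $u$ on $\CA$ has a Mittag-Leffler decomposition
$$u=u^{(\infty)}+\sum_{a\in T}u^{(a)},$$
where $u^{(\infty)}$ is a power series in $z$ and $u^{(a)}$ is a series in negative powers of $z-a$. The norm $|u|_\CA$ is the largest absolute value of a coefficient of these series. If $u$ is analytic on $\CH$, then $u^{(a)}$ is the polar part of its Laurent expansion on $|p|<|z-a|<1$.

Put $\theta_m=y_m-z^{p^m}$ and $\omega'=\omega|\mat0110$, and expand
$$\omega=\sum_ju_j(z)\theta^j,\qquad\omega'=\sum_ju'_j(z)\theta^j,\qquad u_j^{(\infty)}=\sum_{i\geq0}\lambda_{ij}(\omega)z^i.$$
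Our linear forms are the $\lambda_{ij}$ with $0\le i\le n_j$. Suppose that they vanish at $\omega$, and let $X=\max_{o(e)=v_0}\|\omega\|_e$. The edges leaving $v_0$ are $\mat1a01e_0$ for $a\in T$, and $\mat0110e_0$.

\emph{Step 1: polar parts.} For $a\in T$ write
$$\omega=\sum_j\omega_{a,j}(z)\prod_m(y_m-a^{p^m})^{j_m}.$$
Since $\tau_m(a)=a^{p^m}$, this is the expansion that computes the norms at $\mat1a01e_0$. On the circle $|z-a|=\eta$ we therefore have $|\omega_{a,j}|\le X\eta^{-|j|}$. On the same circle
$$|z^{p^m}-a^{p^m}|\le\max(\eta^{p^m},|p|\eta)\le\eta^2 .$$
Now
$$u_j=\sum_{j'\geq j}\omega_{a,j'}\prod_m\binom{j'_m}{j_m}(z^{p^m}-a^{p^m})^{j'_m-j_m},$$
and the term of index $j'$ is bounded by $X\eta^{|j'|-2|j|}$. Hence
\begin{equation}\label{eq:close}
|u_j-\omega_{a,j}|\le X\eta^{1-|j|}\qquad\text{on }|z-a|=\eta .
\end{equation}
In particular $|u_j|\le X\eta^{-|j|}$ on this circle, so the coefficient of $(z-a)^{-i}$ in $u_j$ is at most $X\eta^{i-|j|}$. The same argument applies to $\omega'$ at $a=0$. Thus
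\begin{equation}\label{eq:polar}
|u_j^{(a)}|_\CA\le X\eta^{1-|j|}\quad(a\in T),\qquad|(u'_j)^{(0)}|_\CA\le X\eta^{1-|j|}.
\end{equation}

\emph{Step 2: norms on $\CA$.} Let $Y=\max_j\eta^{|j|}|u_j|_\CA$. We claim that $Y\le\eta X$. Since $y_m^{-1}-z^{-p^m}=-\theta_m/(y_mz^{p^m})$, we have
$$\omega'=\pm z^{-k_\sigma}\sum_ju_j(1/z)\prod_m(-z^{-p^m}\theta_m)^{j_m}(\theta_m+z^{p^m})^{w_m-j_m}.$$
So $u'_j$ is the sum of $\pm z^{n_j}u_j(1/z)$ and a $\BZ[z,z^{-1}]$-linear combination of the $u_{j'}(1/z)$ with $j'<j$. The map $z\mapsto1/z$ preserves $\CA$, and $|z|=1$ there. It follows that
\begin{equation}\label{eq:infty}
|u'_j\mp z^{n_j}u_j(1/z)|_\CA\le Y\eta^{1-|j|},\qquad|u'_j|_\CA\le Y\eta^{-|j|}.
\end{equation}
Take polar parts at $0$ in the first inequality and use \eqref{eq:polar}. This gives
$$\Big|\sum_{i>n_j,\ i\geq0}\lambda_{ij}(\omega)z^{n_j-i}\Big|_\CA\le\max(X,Y)\,\eta^{1-|j|}.$$
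The remaining $\lambda_{ij}(\omega)$ vanish, so the same bound holds for $u_j^{(\infty)}$, and by \eqref{eq:polar} for $u_j$. Hence $Y\le\eta\max(X,Y)$, which proves the claim.

\emph{Step 3: regular parts.} The non-negative part of the Laurent expansion of $u_j$ at $a$ is $u_j-u_j^{(a)}$. Its Taylor coefficients at $a$ are bounded by $|u_j|_\CA\le X\eta^{1-|j|}$. By \eqref{eq:close}, the non-negative part of $\omega_{a,j}$ is then bounded by $X\eta^{1-|j|}$ on $|z-a|=\eta$. This says that $\|\omega\|^+_e\le\eta X$ for $e=\mat1a01e_0$. For the last edge, argue in the same way with $\omega'$ and $a=0$, using the second inequality in \eqref{eq:infty}.
\end{proof}

\begin{thm}\label{thm:bound}
For each unramified $\varepsilon$ with $\varepsilon^2=1$,
$$\dim S(\Omega^0_\sigma\otimes\varepsilon)\le h\,r_\sigma\dim V^\fp\le\frac{h\dim V}4\sum_{m=1}^{d-1}p^m\,\frac{k_{\tau_m}-1}{k_\sigma-1}.$$
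\end{thm}

\begin{proof}
Let $\omega\in(\Omega^0_\sigma\otimes\varepsilon\otimes V^\fp)^{\Gamma_i}$. Write it in a basis of the $\Gamma_i$-stable lattice of $V^\fp$, and define $\|\omega\|_e$ and $\|\omega\|_e^+$ as maxima over its coordinates. These numbers depend only on the $\Gamma_i$-orbit of $e$.

For each orbit of vertices choose a representative $gv_0$. Require the linear forms of Proposition \ref{prop:vertex} to vanish on the $g$-translates of all coordinates of $\omega$. Over all $i$ this makes $h\,r_\sigma\dim V^\fp$ conditions, and we show that they force $\omega=0$.

There are finitely many orbits of edges, so $\|\omega\|_e^+$ attains a maximum $Z$, and it does so at an edge whose source is a chosen representative. By Lemma \ref{lem:norm}, $\|\omega\|_e\le Z$ for all $e$. Proposition \ref{prop:vertex} now gives $Z\le\eta Z$. So $Z=0$ and $\omega=0$.

For the second inequality, note that $\max(0,n_j+1)\le\sum_mp^m\max(0,w_m-2j_m)$, and that for even $w$
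$$\sum_{i=0}^w\max(0,w-2i)=\frac{w(w+2)}4\le\frac{(w+1)^2}4 .$$
Summing over $j$ gives $r_\sigma\le\frac14\dim W_\sigma\sum_mp^m(w_m+1)$, as required.
\end{proof}

\section{Overconvergent forms}\label{sec:U}

From now on $K$ is arbitrary unless stated otherwise.

\subsection{The operator $U$}

Let $I$ be one of the representations $I(\delta)$, $J(\delta)$, $J^\alg(\delta)$, and let $I_e$ be the subspace of functions supported on $D_e$. Form the coinvariants
$$\CN(I)=\bigoplus_i\Big(\bigoplus_eI_e\otimes V^\fp\Big)_{\Gamma_i}.$$
Edge stabilizers are finite, so $\CN$ preserves the embedding \eqref{eq:embed} and the exact sequence \eqref{eq:bgg}. Define an operator $U$ by sending $\xi\in I_e$ to the sum of its restrictions to the $q$ discs $D_{e'}$, where $e'$ runs through the edges that continue $e$.

A family of functionals $\mu_e$ on the $I_e$ that is compatible with these restrictions glues to a functional on $I$, because $\sum_{o(e)=v}\mu_e$ is then independent of $v$. Hence
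\begin{equation}\label{eq:coker}
S(I^\vee)=\big(\CN(I)/(U-1)\big)^\vee .
\end{equation}

Let $\CN_\nu(I)\subset\CN(I)$ be the part coming from functions that are analytic on each of the $q^\nu$ subdiscs of $D_e$ of depth $\nu$. Here $\nu$ is large in terms of $\delta$; any $\nu\geq0$ is allowed if $\delta$ is algebraic on $\CO^\times$. The Gauss norm in the variables $\tau(x)$ on the subdiscs of $D_{e_0}$ is $\Iw$-invariant, and makes $\CN_\nu(I)$ a Banach space. The edges continuing $e_0$ are the $g_ae_0$, with $g_a=\mat\pi{\pi a}01$ and $a\in\CO/\pi$. For $\xi\in I(\delta)$ we have
\begin{equation}\label{eq:U}
(\xi|g_a)(x)=\delta(\pi)^{-1}\xi(\pi(x+a)).
\end{equation}
So $U$ maps $\CN_{\nu+1}$ into $\CN_\nu$ and is compact on $\CN_\nu$, and its norm on $\CN_\nu(I(\delta))$ is at most $|\delta(\pi)|^{-1}$. The space $\CN_\nu(I(\delta))$ depends only on $\delta|_{\CO^\times}$, and replacing $\delta$ by $\delta\beta^{\ord}$ divides $U$ by $\beta$.

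These are the usual spaces of overconvergent forms, and the Fredholm theory of \cite{Bu} applies to them, also when $\delta$ has values in an affinoid algebra. In particular, over $E$ the generalized kernel $\CN(I)^{(1)}$ of $U-1$ is finite-dimensional and has a closed complement on which $U-1$ is bijective. By \eqref{eq:coker}, a system of Hecke eigenvalues occurs in $S(I^\vee)$ if and only if it occurs in $\CN(I)^{(1)}$. The bound on the norm of $U$ gives
\begin{equation}\label{eq:slope}
S(J(\delta)^\vee)=0\quad\text{if}\quad|\delta^\natural(\pi)|>1 .
\end{equation}
By \eqref{eq:comp}, this recovers the absence of $\sigma$-companions under \eqref{eq:small}.

\subsection{Primes of degree two}

The next proof rules out an analytic condition at suitable classical points and deduces finiteness. Ghate and Vatsal \cite{GV} used this strategy for locally split members of Hida families.

\begin{thm}\label{thm:finite}
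Let $\Sigma_\fp=\{\sigma,\tau\}$. Fix $\fn^\pm$, $\varepsilon$, the weights outside $\Sigma_\fp$, and $k_\tau-k_\sigma$. Then $S(\Omega^0_\sigma\otimes\varepsilon)=0$ for all but finitely many $k_\sigma$.
\end{thm}

\begin{proof}
Put $b=(w_\tau-k_\sigma)/2$, a fixed integer. By \eqref{eq:slope} we may assume $b\geq0$. If $S(\Omega^0_\sigma\otimes\varepsilon)\neq0$, then by \eqref{eq:comp} and \eqref{eq:embed} the operator $U$ has the eigenvalue $1$ on $\CN(I(\delta))$ for
\begin{equation}\label{eq:points}
\delta=\varepsilon\,\tau^b(\tau/\sigma)^{k_\sigma/2}.
\end{equation}
Let $\CX$ be the rigid space of characters of $K^\times$ whose restriction to $\BQ_p^\times$ is $x\mapsto\varepsilon(x)x^b$. The group $K^\times/\BQ_p^\times$ is the product of $\BZ_p$ and a finite group. So $\CX$ is a finite disjoint union of open discs, and $|\delta(\pi)|=|\pi|^b$ on $\CX$. The points \eqref{eq:points} are distinct. They lie in finitely many closed subdiscs, because the powers of $\tau/\sigma$ are relatively compact. On any closed subdisc, $\delta\mapsto\det(1-U\mid\CN_\nu(I(\delta)))$ is an analytic function, and it has finitely many zeros unless it vanishes identically. It is therefore enough to find, on each component of $\CX$, one point with $S(I(\delta)^\vee)=0$.

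On each component the weight of $\delta$ at $\sigma$ is a nonconstant affine function of the logarithm, so it takes every value infinitely often. The weights at $\sigma$ and $\tau$ add up to $b$. Choose $\delta$ with both weights equal to $b/2$. Then $\chi=\delta^2(\sigma\tau)^{-b}$ is locally constant and trivial on $\BQ_p^\times$, hence of finite order. As there are infinitely many choices, we may assume $\chi^2\neq1$.

Let $I^\alg\subset I(\delta)$ consist of the functions that are locally polynomial of degree at most $b$ in each of $\sigma(x)$ and $\tau(x)$. It is $G$-stable. As a representation of $\SL_2(K)$ it is $i_\chi\otimes\Sym^b_\sigma\otimes\Sym^b_\tau$, where $i_\chi$ is the space of locally constant functions with $\xi(av)=\chi(a)\xi(v)$. Every monomial outside $I^\alg$ has total degree at least $b+1$. By \eqref{eq:U}, the norm of $U$ on $\CN_\nu(I(\delta))/\CN_\nu(I^\alg)$ is thus at most $|\pi|^{-b}|\pi|^{b+1}<1$. So a nonzero element of $S(I(\delta)^\vee)$ is nonzero on $I^\alg$.

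Suppose that there is such an element. For some $i$ it gives a nonzero $\SL_2(K)$-map from $i_\chi$ to the smooth induction of $V'^\vee$ from $\Gamma'$. Here $V'=\Sym^b_\sigma\otimes\Sym^b_\tau\otimes V^\fp$, and $\Gamma'$ is the preimage of $\Gamma_i$ in $\SL_2(K)$, a cocompact lattice. Fix an isomorphism $\overline\BQ_p\cong\BC$. An element of $\Gamma'$ has the form $\gamma/a$ with $\gamma\in B^\times$, $a\in K$ and $a^2=\mathrm{Nrd}(\gamma)$. Since $B$ is totally definite, $\sigma(a)$ and $\tau(a)$ are real, and this element acts on each tensor factor of $V'$ through a Hamilton quaternion of norm $1$. Thus $V'$ is unitary, and so is the induced representation.

On the other hand, $i_\chi$ is the normalized principal series of $\SL_2(K)$ attached to $\chi|\cdot|_K$. As $\chi^2\neq1$, it is irreducible. Its Hermitian dual is attached to $\chi|\cdot|_K^{-1}$, which is neither $\chi|\cdot|_K$ nor its inverse. So $i_\chi$ cannot embed in a unitary representation, a contradiction.
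\end{proof}

\section{Comparing $L$-invariants}\label{sec:comp}

\subsection{Forms without companions}

We follow \cite{GS,BDI,GP}, moving one weight at a time as in \cite{Di}. We give the details because our only hypothesis is the absence of companions, from which non-criticality of $\rho_{f,\fp}$ has to be deduced. In the next three lemmas $f\in\CF$ has no $\sigma$-companion, and $\delta_0=\varepsilon_f\sigma^{w_\sigma/2}$.

\begin{lem}\label{lem:family}
Part \emph{(2)} of Conjecture \ref{conj} holds at $\sigma$. Moreover, let $A$ be the ring of functions on a sufficiently small closed disc around $s=0$. There are $\beta\in A^\times$ with $\beta(0)=1$ and an $A$-linear $\BT$-eigenfunctional
$$\mu\in S(J(\delta_s)^\vee),\qquad\delta_s=\delta_0\exp(s\log_\sigma)\beta^{\ord},$$
such that every specialization of $\mu$ is nonzero and $\mu_0$ corresponds to $\omega_{f,\sigma}$ under \eqref{eq:morita}.
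\end{lem}

\begin{proof}
By \eqref{eq:comp}, the eigenvalues of $f$ do not occur in $\CN(J(\varepsilon_f\sigma^{-k_\sigma/2}))^{(1)}$. By \eqref{eq:bgg}, the generalized $f$-eigenspace $L$ in $\CN(J(\delta_0))^{(1)}$ therefore lies in $\CN(J^\alg(\delta_0))$. Since $U$ lowers the depth, it lies in $\CN_0(J^\alg(\delta_0))$. This space is dual to that of classical forms on $B$ of weight $k$ and level $\fp\fn^+$. Its $f$-part is a line by multiplicity one, and $U=1$ on this line because $c_f$ is a $U$-invariant functional that is nonzero on it. So $L$ is this line.

The projection to $L$ is an eigenvector $\mu_0\in S(J(\delta_0)^\vee)$ that is nonzero on $J^\alg(\delta_0)$. It kills $V_\fp\otimes\varepsilon_f$, since the component of $f$ at $\fp$ is not one-dimensional. After scaling, its Poisson integral therefore has residue $c_f$. Two eigenforms with this residue differ by a companion or by zero, which proves (2).

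Now apply \cite{Bu} to $\CN_\nu(J(\delta_0\exp(s\log_\sigma)))$. Over a small disc it has a finite projective direct summand, stable under $\BT$ and $U$ and with stable complement, whose fibre at $0$ contains $L$. The local ring of the disc at $0$ is henselian. So, after shrinking the disc, the idempotent cutting out $L$ lifts and gives a free summand of rank one. Let $\beta$ be the eigenvalue of $U$ on it, and $\mu$ the projection to it. Twisting by $\beta^{\ord}$ changes this eigenvalue to $1$, and \eqref{eq:coker} finishes the proof.
\end{proof}

Put $\CL=-\beta'(0)$ and $\psi=\log_\sigma-\CL\cdot\ord$, so that $\delta_s\equiv\delta_0(1+s\psi)\pmod{s^2}$.

\begin{lem}\label{lem:T}
We have $\CL_{T,\sigma}(f)=\CL$.
\end{lem}

\begin{proof}
Work modulo $s^2$. Let $K'$ be the unramified quadratic extension of $K$, and extend $\sigma$, $\ord$ and $\psi$ to it. For $z\in K'\smallsetminus K$ and $P\in V\otimes\varepsilon_f$, the function
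$$P_z(v)=P(v)\big(1+2s\,\psi(v_1-zv_2)\big)$$
lies in $J(\delta_s)\otimes V^\fp$. Since $\mu_0(P)=0$, we can write $\mu(P_z)=2s\,m_z(P)$ with $m_z(P)\in E$. For $\gamma\in\Gamma_i$, the functions $P_{\gamma z}|\gamma$ and $(P|\gamma)_z$ differ by a constant factor in $1+sE$. So $m_{\gamma z}(P)=m_z(P|\gamma)$. It follows that the cocycle
$$\gamma\longmapsto\Big(P\mapsto\int P(x)\,\psi\Big(\frac{x-\gamma z_0}{x-z_0}\Big)d\mu_0(x)\Big)=m_{\gamma z_0}-m_{z_0}$$
is a coboundary. Take $z_0\in K'\smallsetminus K$ reducing to $v_0$. With $\log_\sigma$ in place of $\psi$, the integral is $\kappa^{{\rm col},\sigma}(\gamma)(P)$, as one sees by integrating the Poisson kernel \cite{Te}. With $\ord$ in place of $\psi$ it is $\kappa^{\rm sch}(\gamma)(P)$, because $\ord\frac{x-\gamma z_0}{x-z_0}$ differs from $\sum_{e:v_0\to\gamma v_0}1_{D_e}(x)$ by a constant. Hence $[\kappa^{{\rm col},\sigma}]=\CL[\kappa^{\rm sch}]$.
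\end{proof}

\begin{lem}\label{lem:FM}
There is a deformation $\tilde\rho$ satisfying the hypotheses of Proposition \ref{prop:galois} for this $\CL$.
\end{lem}

\begin{proof}
Let $n$ be a large, sufficiently divisible positive integer, viewed as a point of the disc. Then $\delta_n=\chi_n\sigma^{w_\sigma/2+n}$, with $\chi_n$ unramified and $|\chi_n(\pi)|=|\pi|^{-n}$. By \eqref{eq:bgg} and \eqref{eq:slope}, $\mu_n$ is nonzero on $J^\alg(\delta_n)$. Its eigenvalues are therefore those of a newform $f_n$, whose weight is $k$ with $k_\sigma$ replaced by $k_\sigma+2n$. The component of $f_n$ at $\fp$ is the irreducible smooth principal series attached to $\chi_n$. So $\rho_{f_n,\fp}$ is crystalline, with Weil--Deligne representation $\chi_n|\cdot|_K\oplus\chi_n^{-1}$.

The twist of $D_\rig(\rho_{f_n,\fp})$ by $(\delta_n^\natural\chi_\cyc)^{-1}$ thus has non-positive Hodge--Tate weights and a nonzero $\varphi$-invariant crystalline period. In other words, its $H^0$ is nonzero.

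The points $n$ are Zariski dense in every disc around $0$, and the $T_\fl$ have norm at most $1$. After shrinking the disc, the traces of the $\rho_{f_n}$ therefore interpolate to a continuous $A$-valued pseudocharacter \cite[Proposition 7.1.1]{Ch}. At $s=0$ it is the trace of the absolutely irreducible $\rho_f$, so on a smaller disc it comes from a representation $\rho_A$. By density, $\det\rho_A=\chi_\cyc$, and the Sen weights at $\sigma$ are $k_\sigma/2+s$ and $1-k_\sigma/2-s$.

Let $D_A$ be the twist of $D_\rig(\rho_{A,\fp})$ by $(\delta_s^\natural\chi_\cyc)^{-1}$. Its cohomology is computed by a perfect complex of $A$-modules, compatibly with base change \cite[\S4.4]{KPX}. The ring $A$ is a principal ideal domain and infinitely many fibres have nonzero $H^0$, so $H^0(D_A)$ is free of positive rank. A basis element is nonzero in $D_A/s$, because $D_A$ has no $s$-torsion. Take $\tilde\rho=\rho_{A,\fp}\bmod s^2$.
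\end{proof}

\begin{prop}\label{prop:compare}
If $f\in\CF$ has no $\sigma$-companion for any $\sigma\in\Sigma_\fp$, then Conjecture \ref{conj} holds for $f$.
\end{prop}

\begin{proof}
Lemma \ref{lem:family} gives (2). Lemma \ref{lem:FM} and Proposition \ref{prop:galois}(a) give (1) for every $\sigma$. So Proposition \ref{prop:galois}(b) applies, and together with Lemma \ref{lem:T} it gives (3).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:quad-text}
Let $\Sigma_\fp=\{\sigma,\tau\}$. With $\fn^\pm$ and the weights outside $\Sigma_\fp$ fixed, and $|k_\sigma-k_\tau|$ bounded, Conjecture \ref{conj} fails for at most finitely many $f$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:finite} to both embeddings, both characters $\varepsilon$, and each of the finitely many values of $k_\tau-k_\sigma$. Outside a finite set of weights no form has a companion, and Proposition \ref{prop:compare} applies.
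\end{proof}

\begin{thm}\label{thm:main-text}
Let $\fp$ be unramified over $p$, and let $l$ be the number of prime factors of $\fn^+$. Conjecture \ref{conj} fails for at most $C\,R(k)\,p^{-1}\#\CF$ forms in $\CF$, where $C$ depends only on $[F:\BQ]$ and $l$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:compare} every exception has a companion. Distinct newforms have distinct $\BT$-eigenvalues, and $\sum_{m=1}^{d-1}p^m=(q-p)/(p-1)$. Applying Theorem \ref{thm:bound} to both characters $\varepsilon$ gives
\begin{equation}\label{eq:upper}
\#\{f\in\CF\text{ with a $\sigma$-companion}\}\le2h\,r_\sigma\dim V^\fp\le\frac{R(k)}{2(p-1)}\,h(q-1)\dim V .
\end{equation}
If $V$ is trivial then $r_\sigma=0$ and there are no exceptions. Assume that it is not, so that no one-dimensional automorphic representation has weight $k$. It remains to bound $\#\CF$ from below.

A finite subgroup of $B^\times/F^\times$ embeds in $\mathrm{SO}(3)$, and an element of order $n$ forces $\cos(2\pi/n)\in F$. So the orders of these subgroups are bounded by some $M$ depending only on $[F:\BQ]$. Since $R(k)\geq1$, by enlarging $C$ we may assume that $p-1\geq4M\cdot24^l$.

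For $\fn\mid\fn^+$, let $v$ run through the vertex orbits at level $\fn$, with stabilizers $\Gamma_v$, and put $m(\fn)=\sum_v1/\#\Gamma_v$. The number of orbits is at most $Mm(\fn)$, and
$$m(\fn)=m(1)\,\mathrm N\fn\prod_{\fl\mid\fn}(1+1/\mathrm N\fl).$$
Let $\Delta(\fn)$ be the dimension of the $\fp$-new forms on $B$ of weight $k$ and level $\fp\fn$. It is the dimension at level $\fp\fn$ minus twice the dimension at level $\fn$, so
$$\Delta(\fn)=\sum_v\frac1{\#\Gamma_v}\sum_{\gamma\in\Gamma_v}\mathrm{tr}(\gamma\mid V)\,\big(\#\BP^1(\BF_q)^\gamma-2\big).$$
An element $\gamma\neq1$ has order prime to $p$. Its image in $\PGL_2(\BF_q)$ is therefore nontrivial and has at most two fixed points. Hence $\Delta(\fn)$ differs from $(q-1)m(\fn)\dim V$ by at most $2Mm(\fn)\dim V$.

By the theory of newforms, $\#\CF=\sum_{\fn\mid\fn^+}\alpha(\fn^+/\fn)\Delta(\fn)$. Here $\alpha$ is multiplicative, with $\alpha(\fl)=-2$, $\alpha(\fl^2)=1$ and $\alpha(\fl^i)=0$ for $i\geq3$. The sum $\sum\alpha(\fn^+/\fn)m(\fn)/m(\fn^+)$ is a product over $\fl\mid\fn^+$. With $x=\mathrm N\fl$, the factor at $\fl$ is
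$$\frac{x-1}{x+1},\qquad\frac{x^2-x-1}{x^2+x},\qquad\Big(1-\frac1x\Big)^2$$
according as the exponent of $\fl$ in $\fn^+$ is $1$, $2$ or larger. Each factor is at least $1/6$. Thus
$$\#\CF\geq\big(6^{-l}(q-1)-2M\cdot4^l\big)\,m(\fn^+)\dim V\geq\frac{h(q-1)\dim V}{2M\cdot6^l}.$$
Compare this with \eqref{eq:upper}, and sum over the at most $[F:\BQ]$ embeddings $\sigma$.
\end{proof}

\begin{rem}
The estimate \eqref{eq:upper} is also useful for small $p$. Suppose that $\fn^+=1$, that the groups $\Gamma_v$ are trivial, and that $V$ is nontrivial. Then $\#\CF=h(q-1)\dim V$, so the proportion of forms with a $\sigma$-companion is at most $R(k)/(2(p-1))$. The first case outside \eqref{eq:small} is $K=\BQ_{p^2}$ with $(k_\sigma,k_\tau)=(2,4)$. Here $r_\sigma=2p-1$, and there are no $\tau$-companions by \eqref{eq:slope}. The proportion of exceptions to Conjecture \ref{conj} is then at most $2(2p-1)/(3(p^2-1))$, which is at most $2/3$ for every $p$.
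\end{rem}

\end{document}
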